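\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Spc}{\mathcal S}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\MonCat}{\mathsf{MonCat}}
\newcommand{\MonFib}{\mathsf{MonFib}}
\newcommand{\MonOpFib}{\mathsf{MonOpFib}}
\newcommand{\Lax}{\mathsf{Lax}}
\newcommand{\Ps}{\mathsf{Ps}}
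\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\define}[1]{\textbf{#1}}

\title{Rigidity of the Monoidal Grothendieck Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moeller and Vasilakopoulou identify monoidal fibrations over $\X$ with lax monoidal pseudofunctors on $\X^\op$ and, if $\X$ is cartesian, with pseudofunctors $\X^\op\to\MonCat$. We find all pairs of small bases for which biequivalences of these two kinds exist. The abstract 2-category of monoidal fibrations over $\X$ determines the Cauchy completion of $\X$ as a monoidal category, up to reversal of the tensor product. It is biequivalent to the 2-category of pseudofunctors $\Y^\op\to\MonCat$ if and only if $\X$ is cartesian and has the same Cauchy completion as $\Y$, and this criterion also holds in the braided and symmetric cases. Both results rest on a Morita theorem: a coloured operad is determined, up to Cauchy completion, by its abstract category of algebras. We extend this theorem to $\infty$-operads, and the criterion on the base to $\Oo$-monoidal $\infty$-categories for every reduced $\infty$-operad $\Oo$.
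\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fibration can be monoidal in two ways. In the \emph{global} sense, the total category is monoidal and lies over a monoidal base. In the \emph{fibrewise} sense, each fibre is monoidal and reindexing is strong monoidal. The monoidal Grothendieck construction of Moeller and Vasilakopoulou \cite{MV} describes the global structures over $\X$ as lax monoidal pseudofunctors. Their key comparison, which builds on a theorem of Shulman \cite{Shulman}, adds that the two senses agree over a cartesian base:
\[
\MonFib(\X)\simeq\Lax(\X^\op)\quad\text{always},\qquad
\MonFib(\X)\simeq\Ps(\X^\op,\MonCat)\quad\text{if $\X$ is cartesian}.
\]
They remark that the two versions meet only in the (co)cartesian case, but what is proved is that this hypothesis suffices.

The aim of this paper is to turn both equivalences into necessary and sufficient conditions, with independent bases on the two sides. Write $\ov\X$ for the Cauchy completion and $\X^\rev$ for $\X$ with the tensor product reversed. Theorems \ref{thm:global} and \ref{thm:fibrewise} say that
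\begin{align*}
\MonFib(\X)\simeq\Lax(\Y^\op)&\iff \ov\X\text{ is monoidally equivalent to }\ov\Y\text{ or to }\ov\Y{}^\rev,\\
\MonFib(\X)\simeq\Ps(\Y^\op,\MonCat)&\iff \X\text{ is cartesian and }\ov\X\simeq\ov\Y .
\end{align*}
In the second line $\Y$ is any small category. The biequivalences on the left are arbitrary: they need not preserve underlying fibrations, nor come from a functor between the bases. So over a non-cartesian base, no choice of indexing category makes global structures fibrewise. The implications from right to left follow from \cite{MV,Shulman} and invariance under Cauchy completion. The new content is the two converses.

The construction of \cite{MV} has been extended to double categories \cite{CLPS}, to discrete fibrations with the action of an operad \cite{HS}, and to $\Oo$-monoidal $\infty$-categories \cite{Ramzi}; related operadic forms are in \cite{Hermida,Heuts}. For $\infty$-categories, the agreement of global and fibrewise structures over a cocartesian base follows from \cite{Ramzi} and a theorem of Lurie \cite[Thm.~2.4.3.18]{HA}. These works construct equivalences, and to our knowledge no converse has been proved. Theorem \ref{thm:infty} gives the converse in this generality, for every reduced $\infty$-operad $\Oo$.

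Our method is to recover an operad from its category of algebras, with no forgetful functor given (Theorems \ref{thm:morita} and \ref{thm:moritainfty}). The closest earlier results start from a morphism of operads. Caviglia and Guti\'errez \cite[Thm.~4.5]{CG2} show that such a morphism induces an equivalence on algebras exactly when it is fully faithful and essentially surjective up to retracts, and they prove a simplicial analogue. Hinich and Moerdijk \cite[\S4]{HM} prove a related statement for $\infty$-operads. Zetto \cite{Zetto} recovers an enriched $\infty$-operad from different data, namely its marked symmetric monoidal category of right modules. In our situation the morphism has to be produced. Following Lawvere \cite{Lawvere}, we read terms as morphisms between free algebras. We then observe that a variable occurs exactly once in a term if and only if the term has exactly two lifts along the fold map of that variable. This condition mentions only coproducts, so every equivalence respects it.

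\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes notation and recalls the results we use. Section \ref{sec:morita} proves the Morita theorem for operads in sets, and Section \ref{sec:base} deduces the two classifications above. Section \ref{sec:infty} treats $\infty$-categories, and Section \ref{sec:examples} gives examples. Appendix \ref{sec:appendix} proves invariance under Cauchy completion.

\section{Preliminaries}\label{sec:prelim}

All bases, fibres and operads are small. Between 2-categories, $\simeq$ denotes biequivalence. We suppress associators and unitors.

\subsection{Monoidal fibrations and indexed categories}

The letters $\kappa,\lambda$ stand for one of the words \emph{plain}, \emph{braided}, \emph{symmetric}, and we omit the subscript in the plain case. We write $\MonCat_\kappa$ for the 2-category of $\kappa$-monoidal categories and strong functors, and $\Ps(\D,\K)$ for that of pseudofunctors $\D\to\K$, pseudonatural transformations and modifications.

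Let $\X$ be $\kappa$-monoidal. An object of $\MonFib_\kappa(\X)$ is a fibration $\A\to\X$ that is a strict $\kappa$-monoidal functor, such that the tensor product of $\A$ preserves cartesian morphisms. The 1-cells are the strong $\kappa$-monoidal fibred functors over $\X$, and the 2-cells are the vertical monoidal transformations. Dually we have $\MonOpFib_\kappa(\X)$. We write $\Lax_\kappa(\X)$ for the 2-category of lax $\kappa$-monoidal pseudofunctors $\X\to(\Cat,\times)$, monoidal pseudonatural transformations and monoidal modifications, as in \cite[\S2.2]{MV}.

A monoidal category is \define{cartesian} if its unit $I$ is terminal and the resulting maps $x\leftarrow x\ot y\to y$ always form a product. \define{Cocartesian} is the dual notion.

\begin{thm}[{\cite[Thm.~3.10, Cor.~3.11, Thm.~4.2]{MV}, \cite[Thm.~12.7]{Shulman}}]\label{thm:known}
Let $\X$ be a $\kappa$-monoidal category.
\begin{enumerate}
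\item $\MonFib_\kappa(\X)\simeq\Lax_\kappa(\X^\op)$ and $\MonOpFib_\kappa(\X)\simeq\Lax_\kappa(\X)$.
\item If $\X$ is cartesian, then $\MonFib_\kappa(\X)\simeq\Ps(\X^\op,\MonCat_\kappa)$.
\end{enumerate}
\end{thm}

The \define{Cauchy completion} $\ov\C$ of a category has as objects the pairs $(x,e)$ with $e$ an idempotent on $x$. A morphism $(x,e)\to(x',e')$ is a map $f\colon x\to x'$ with $f=e'fe$. If $\C$ is $\kappa$-monoidal then so is $\ov\C$, componentwise, and the inclusion $\C\to\ov\C$ is strict monoidal. The following form of a standard invariance property is proved in Appendix \ref{sec:appendix}.

\begin{lem}\label{lem:cauchy}
For a $\kappa$-monoidal category $\C$ and a category $\D$, restriction gives biequivalences
\[
\Lax_\kappa(\ov\C)\simeq\Lax_\kappa(\C),\qquad \Ps(\ov\D,\MonCat_\kappa)\simeq\Ps(\D,\MonCat_\kappa).
\]
\end{lem}

\subsection{Operads and their free algebras}

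An \define{operad} is a coloured symmetric operad in sets. Its sets of operations are written $\Oo(x_1,\dots,x_n;y)$, and its unary operations form its underlying category. A morphism of operads is \define{fully faithful} if it is bijective on all sets of operations. It is an \define{equivalence} if it is also essentially surjective on underlying categories. We write $\Alg(\Oo)$ for the category of algebras in $\Set$, and $\As$, $\Com$ for the operads of monoids and commutative monoids.

The Cauchy completion $\ov\Oo$ \cite{CG1} has as colours the pairs $(x,u)$ with $u$ a unary idempotent on $x$. Its operations $(x_1,u_1),\dots,(x_n,u_n)\to(y,v)$ are those $\theta$ with $\theta=v\circ\theta\circ(u_1,\dots,u_n)$. It is \define{Cauchy complete}, meaning that its unary idempotents split. Restriction $\Alg(\ov\Oo)\to\Alg(\Oo)$ is an equivalence: the inverse extends an algebra $A$ by $A(x,u)=\{a\in A(x): ua=a\}$.

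A \define{coloured set} is a set $S$ with a colour $x_s$ for each $s\in S$. The free algebra on it is
\begin{equation}\label{eq:free}
FS(y)=\coprod_{n\ge0}\Bigl(\coprod_{s_1,\dots,s_n\in S}\Oo(x_{s_1},\dots,x_{s_n};y)\Bigr)\Big/\Sigma_n .
\end{equation}
We write its elements as $t=\theta(s_1,\dots,s_n)$, and we write $Fx$ when there is a single generator, of colour $x$. The \define{degree} $\deg_s t$ is the number of indices $i$ with $s_i=s$. Three facts can be read off from \eqref{eq:free}.
\begin{enumerate}
\item[(D1)] For a morphism $\phi\colon FS\to FS'$ we have $\deg_{s'}\phi(t)=\sum_{s}\deg_s(t)\deg_{s'}\phi(s)$.
\item[(D2)] For $S_0\subseteq S$, the algebra $FS_0$ is the subalgebra of $FS$ whose elements have degree zero in every generator outside $S_0$.
\item[(D3)] For $S=\{1,\dots,n\}$, the map $\theta\mapsto\theta(1,\dots,n)$ is a bijection from $\Oo(x_1,\dots,x_n;y)$ to the set of elements of $FS(y)$ of degree one in every generator.
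\end{enumerate}

In any category, a \define{cover} is a morphism that factors through no proper subobject of its codomain. An object $P$ is \define{projective} if every morphism $P\to A$ lifts along every cover $B\to A$. In $\Alg(\Oo)$ the covers are the colourwise surjections, so the projectives are the retracts of free algebras.

\section{Recovering an Operad from its Algebras}\label{sec:morita}

In this section we describe the colours and the operations of $\ov\Oo$ using only the category $\Alg(\Oo)$.

\subsection{Projective algebras}

The next result is classical for monoids and commutative monoids; see \cite{BS} for a homotopical version of the commutative case.

\begin{prop}\label{prop:projective}
If $\Oo$ is Cauchy complete, then every projective $\Oo$-algebra is free.
\end{prop}

\begin{proof}
Let $m\colon P\to FS$ and $p\colon FS\to P$ satisfy $pm=1$, and put $e=mp$. The matrix $E_{ij}=\deg_j e(i)$ has entries in $\mathbb N$ and finitely many nonzero entries in each row. By (D1), $E^2=E$. Write $i\succ j$ if $E_{ij}>0$. This relation is transitive. Let $J=\{i\in S: i\succ i\}$.

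If $i\in J$, then $E_{ii}\ge E_{ii}^2$ forces $E_{ii}=1$. The equation $E_{ik}=\sum_jE_{ij}E_{jk}$ then becomes $\sum_{j\ne i}E_{ij}E_{jk}=0$, for every $k$. Hence:
\begin{itemize}
\item[$(*)$] if $i\in J$, then $i$ occurs exactly once in $e(i)$, and every other generator $j$ occurring in $e(i)$ has $e(j)\in F\emptyset$; in particular $j\notin J$.
\end{itemize}

Let $n(i)$ be the number of $k$ with $i\succ k$. If $i\succ k$ and $k\notin J$, then $n(k)<n(i)$, by transitivity and because $k\not\succ k$. We can therefore define $r\colon FS\to FJ$ on generators by recursion on $n$:
\[
r(i)=i\quad(i\in J),\qquad r(i)=r(e(i))\quad(i\notin J).
\]
Let $\iota\colon FJ\to FS$ be the inclusion. We claim that $e\iota r=e$. This is clear on $J$. For $i\notin J$, the two morphisms agree by induction on all generators occurring in $e(i)$, so $e\iota r(i)=e\iota r(e(i))=e(e(i))=e(i)$.

It follows that $(p\iota)(rm)=pe\iota rm=pem=1_P$. Thus $P$ splits the idempotent $\varepsilon=(rm)(p\iota)=re\iota$ on $FJ$. By $(*)$ and (D1), for $j\in J$ the element $\varepsilon(j)$ has degree one in $j$ and degree zero in all other generators. So $\varepsilon(j)=u_j(j)$ for a unique unary operation $u_j$ on $x_j$, and $\varepsilon^2=\varepsilon$ gives $u_j^2=u_j$.

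Choose $b_j\colon x_j\to z_j$ and $a_j\colon z_j\to x_j$ with $a_jb_j=u_j$ and $b_ja_j=1$. Let $J'$ have one element $j'$ of colour $z_j$ for each $j\in J$. The morphisms $FJ\to FJ'$, $j\mapsto a_j(j')$, and $FJ'\to FJ$, $j'\mapsto b_j(j)$, also split $\varepsilon$. Hence $P\cong FJ'$.
\end{proof}

\subsection{Linear morphisms and atoms}

\begin{defi}\label{def:linear}
In a category with finite coproducts, a morphism $Q\to P_1+\dots+P_n$ is \define{linear} if, for each $i$, it has exactly two lifts along the fold map
\[
P_1+\dots+(P_i+P_i)+\dots+P_n\longrightarrow P_1+\dots+P_n .
\]
An \define{atom} is a projective object whose identity morphism is linear.
\end{defi}

\begin{lem}\label{lem:linear}
Let $\Oo$ be any operad.
\begin{enumerate}
\item A morphism $Fy\to Fx_1+\dots+Fx_n$ is linear if and only if the corresponding element of $F\{1,\dots,n\}(y)$ has degree one in every generator.
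\item The algebra $FS$ is an atom if and only if $S$ has exactly one element.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t\in FS(y)$ and $s\in S$, and put $k=\deg_st$. Adjoin to $S$ a second copy $s'$ of $s$, and consider the preimages of $t$ under the morphism that sends $s'$ to $s$. Each preimage satisfies $\deg_s+\deg_{s'}=k$. By (D2), exactly one preimage has $\deg_{s'}=0$, namely $t$, and likewise exactly one has $\deg_s=0$. So there is one preimage if $k=0$, and there are two if $k=1$. If $k\ge2$, replacing $0,1,\dots,k$ occurrences of $s$ by $s'$ gives at least three preimages, distinguished by their degrees. This proves (1).

A lift of the identity along $FS+FS\to FS$ is an independent choice of a preimage for each generator. By the same argument each generator has two preimages. So there are $2^{|S|}$ lifts, which proves (2).
\end{proof}

\subsection{The Morita theorem}

Let $\A$ be a category with finite coproducts. Its objects form a large operad whose operations $P_1,\dots,P_n\to Q$ are the morphisms $Q\to P_1+\dots+P_n$. Let $\At(\A)$ be the part of this operad consisting of the atoms and the linear morphisms. It is preserved by every equivalence of categories.

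\begin{thm}\label{thm:morita}
For every operad $\Oo$, the collection $\At(\Alg(\Oo))$ is an operad, and $x\mapsto Fx$ extends to an equivalence $\ov\Oo\simeq\At(\Alg(\Oo))$. Consequently
\[
\Alg(\Oo)\simeq\Alg(\Q)\iff\ov\Oo\simeq\ov\Q .
\]
If $\Oo$ and $\Q$ are Cauchy complete, every equivalence $\Alg(\Oo)\to\Alg(\Q)$ is isomorphic to restriction along an equivalence of operads $\Q\to\Oo$.
\end{thm}

\begin{proof}
Since $\Alg(\ov\Oo)\simeq\Alg(\Oo)$, with $F(x,1)$ corresponding to $Fx$, we may assume $\Oo$ Cauchy complete. By Proposition \ref{prop:projective} and Lemma \ref{lem:linear}(2), the atoms are the algebras isomorphic to some $Fx$. By Lemma \ref{lem:linear}(1) and (D3), the map $\theta\mapsto\theta(1,\dots,n)$ identifies $\Oo(x_1,\dots,x_n;y)$ with the linear morphisms $Fy\to Fx_1+\dots+Fx_n$. This identification respects identities, permutations and substitution. The first two assertions follow.

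Let $\Phi\colon\Alg(\Oo)\to\Alg(\Q)$ be an equivalence. For each colour $y$ of $\Q$, choose a colour $fy$ of $\Oo$ and an isomorphism $\Phi(Ffy)\cong Fy$. Transporting linear morphisms along these isomorphisms makes $f$ an equivalence of operads. We have natural bijections
\[
(\Phi A)(y)\cong\Alg(\Q)(Fy,\Phi A)\cong\Alg(\Oo)(Ffy,A)\cong A(fy).
\]
They respect operations, because an operation acts by precomposition with its linear morphism.
\end{proof}

\begin{rmk}
For general algebraic theories the free algebras on one generator cannot be recognised, as the equivalence between modules over a field $k$ and over $M_2(k)$ shows. For autoequivalences of particular varieties, such as the reversal of monoids, see \cite{PZ} and the references there.
\end{rmk}

\section{Recovering the Base: Global and Fibrewise Structures}\label{sec:base}

We now apply Theorem \ref{thm:morita} to monoidal fibrations. By Theorem \ref{thm:known}(1) we may work with pseudofunctors, and we put $\C=\X^\op$ and $\D=\Y^\op$. The results for opfibrations follow by taking $\C=\X$ and $\D=\Y$ instead.

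\subsection{Discrete objects}

Global and fibrewise structures are both governed by operads, a point of view found in \cite{Hermida,Heuts,HA}. We describe the two operads explicitly.

Let $\C$ be monoidal. The colours of $T(\C)$ are the objects of $\C$. An operation $x_1,\dots,x_n\to y$ is a pair $(\sigma,h)$ consisting of a linear ordering $\sigma_1,\dots,\sigma_n$ of the inputs and a morphism
\[
h\colon x_\sigma=x_{\sigma_1}\ot\dots\ot x_{\sigma_n}\to y .
\]
Substitution is given by tensoring and composing. The algebras of $T(\C)$ are the lax monoidal functors $\C\to\Set$. Forgetting $h$ gives a morphism $o_\C\colon T(\C)\to\As$.

If $\C$ is braided or symmetric, with braiding $\beta$, we identify $(\sigma,h)$ with $(\sigma',hb)$ whenever $b\colon x_{\sigma'}\to x_\sigma$ is given by a braid joining each input to itself. By naturality of $\beta$ and the hexagon axioms this is a congruence, and it is generated by its binary instances. The algebras of the quotient $T_\kappa(\C)$ are therefore the braided lax monoidal functors $\C\to\Set$.

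In all three cases the underlying category of $T_\kappa(\C)$ is $\C$, and the nullary operations are the morphisms $I\to y$. Put $\gamma_{x,y}=\beta_{y,x}\beta_{x,y}$. The binary operations are
\begin{equation}\label{eq:binary}
T_\kappa(\C)(x,y;z)=
\begin{cases}
\C(x\ot y,z)\sqcup\C(y\ot x,z)&\text{in the plain case},\\
\C(x\ot y,z)/\langle\gamma_{x,y}\rangle&\text{otherwise}.
\end{cases}
\end{equation}
In the symmetric case the set of $n$-ary operations is simply $\C(x_1\ot\dots\ot x_n,y)$.

For any category $\D$, let $U_\kappa(\D)$ be the operad whose colours are the objects of $\D$, with
\[
U_\kappa(\D)(x_1,\dots,x_n;y)=\mathcal R(n)\times\prod_i\D(x_i,y).
\]
Here $\mathcal R=\As$ in the plain case and $\mathcal R=\Com$ otherwise. Its algebras are the functors from $\D$ to monoids, respectively commutative monoids.

Call an object $M$ of a 2-category $\K$ \define{discrete} if every category $\K(N,M)$ is equivalent to a set. The discrete objects and the isomorphism classes of 1-cells between them form a category $\Disc(\K)$. Biequivalent 2-categories have equivalent $\Disc$.

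\begin{prop}\label{prop:discrete}
There are equivalences
\[
\Disc(\Lax_\kappa(\C))\simeq\Alg(T_\kappa(\C)),\qquad \Disc(\Ps(\D,\MonCat_\kappa))\simeq\Alg(U_\kappa(\D)).
\]
\end{prop}

\begin{proof}
Let $M$ be an object of either 2-category. If every $Mx$ is equivalent to a set, then $M$ is clearly discrete. Conversely, let $M$ be discrete and let $\mathcal J$ be the category $0\rightrightarrows1$. The 2-functor $[\mathcal J,-]$ preserves products, so $N=[\mathcal J,M(-)]$ is an object of the same 2-category. Evaluation gives two 1-cells $N\to M$, and the two arrows of $\mathcal J$ give two 2-cells between them. These 2-cells must be equal and invertible. So any two parallel arrows of $Mx$ are equal and invertible, and $Mx$ is equivalent to a set.

In a category equivalent to a set all diagrams commute, and objects are isomorphic exactly when they have the same class in $\pi_0$. Hence applying $\pi_0$ pointwise identifies $\Disc$ with the corresponding category of $\Set$-valued structures. These are the algebras described above.
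\end{proof}

\subsection{Global structures over two bases}

\begin{thm}\label{thm:global}
For monoidal categories $\X$ and $\Y$, the following are equivalent:
\begin{enumerate}
\item $\MonFib(\X)\simeq\Lax(\Y^\op)$;
\item $\MonFib(\X)\simeq\MonFib(\Y)$;
\item $\ov\X$ is monoidally equivalent to $\ov\Y$ or to $\ov\Y{}^\rev$.
\end{enumerate}
For symmetric $\X$ and $\Y$, the symmetric versions of \textup{(1)} and \textup{(2)} hold if and only if $\ov\X$ and $\ov\Y$ are equivalent as symmetric monoidal categories.
\end{thm}

Theorem \ref{thm:morita} recovers $T(\C)$ only as a symmetric operad. The next lemma recovers the ordering of the inputs.

\begin{lem}\label{lem:order}
Every morphism of operads $\omega\colon T(\C)\to\As$ is either $o_\C$ or the composite of $o_\C$ with the reversal of all orderings.
\end{lem}

\begin{proof}
Let $m_{x,y}\colon x,y\to x\ot y$ be the operation given by the standard ordering and the identity morphism. Put $\epsilon(x,y)=+$ if $\omega(m_{x,y})$ is the standard ordering, and $\epsilon(x,y)=-$ otherwise. The operations
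\[
m_{x\ot y,z}\circ(m_{x,y},1)\qquad\text{and}\qquad m_{x,y\ot z}\circ(1,m_{y,z})
\]
differ by a unary operation, so $\omega$ gives them the same ordering of $\{1,2,3\}$. Comparing the relative positions of the pairs $12$, $13$ and $23$ in turn gives
\[
\epsilon(x,y)=\epsilon(x,y\ot z)=\epsilon(x\ot y,z)=\epsilon(y,z).
\]
Hence $\epsilon(x,y)=\epsilon(y,z)=\epsilon(z,w)$ for all objects, and $\epsilon$ is constant. The $m_{x,y}$ generate $T(\C)$ together with the unary and nullary operations. Since $\As(0)$ and $\As(1)$ are singletons, $\epsilon$ determines $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Conditions (1) and (2) both say that $\Lax(\C)\simeq\Lax(\D)$. By Lemma \ref{lem:cauchy} we may assume that $\C$ and $\D$ are Cauchy complete. A (symmetric) monoidal equivalence induces a biequivalence by precomposition. Exchanging the two arguments of the laxator gives $\Lax(\D)\simeq\Lax(\D^\rev)$. This proves sufficiency in both cases.

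Conversely, suppose $\Lax_\kappa(\C)\simeq\Lax_\kappa(\D)$, with $\kappa$ plain or symmetric. Proposition \ref{prop:discrete} and Theorem \ref{thm:morita} give an equivalence of operads $\Phi\colon T_\kappa(\C)\to T_\kappa(\D)$. In the plain case apply Lemma \ref{lem:order} to $o_\D\Phi$. After replacing $\D$ by $\D^\rev$ if necessary, $\Phi$ preserves orderings.

In both cases, $\Phi$ now sends the operation given by the identity of $x_1\ot\dots\ot x_n$ to a morphism
\[
\phi\colon\Phi x_1\ot\dots\ot\Phi x_n\to\Phi(x_1\ot\dots\ot x_n).
\]
These morphisms make the underlying equivalence $\Phi\colon\C\to\D$ a lax $\kappa$-monoidal functor. Since $\Phi$ is fully faithful as a morphism of operads, precomposition with $\phi$ is a bijection
\[
\D(\Phi(x_1\ot\dots\ot x_n),\Phi z)\cong\C(x_1\ot\dots\ot x_n,z)\cong\D(\Phi x_1\ot\dots\ot\Phi x_n,\Phi z).
\]
As $\Phi$ is essentially surjective, $\phi$ is invertible by the Yoneda lemma.
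\end{proof}

\begin{rmk}
We do not prove a braided version of Theorem \ref{thm:global}. The argument above uses only discrete objects, and by \eqref{eq:binary} these see the binary operations only modulo the double braiding. The next theorem does include the braided case.
\end{rmk}

\subsection{Global versus fibrewise structures}

\begin{thm}\label{thm:fibrewise}
Let $\X$ be a $\kappa$-monoidal category and $\Y$ any category. Then
\[
\MonFib_\kappa(\X)\simeq\Ps(\Y^\op,\MonCat_\kappa)
\]
if and only if $\X$ is cartesian and $\ov\X\simeq\ov\Y$ as categories. These conditions remain necessary if $\MonCat_\kappa$ is replaced by any $\MonCat_\lambda$. Dually, $\MonOpFib_\kappa(\X)\simeq\Ps(\Y,\MonCat_\kappa)$ if and only if $\X$ is cocartesian and $\ov\X\simeq\ov\Y$.
\end{thm}

We first isolate a property of the operads $U_\lambda(\D)$ that survives Cauchy completion. An operad is \define{unital} if each colour has exactly one nullary operation. In a unital operad, filling all inputs but one with nullary operations gives a map
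\[
\rho\colon\Oo(x_1,\dots,x_n;y)\to\prod_i\Oo(x_i;y),
\]
which is natural with respect to unary operations in all variables. Call $\Oo$ \define{uniform} if it is unital and every naturality square of $\rho$ is a pullback. The operad $U_\lambda(\D)$ is uniform, since there $\rho$ is the projection off the constant factor $\mathcal R(n)$.

\begin{lem}\label{lem:uniform}
Let $\Oo\to\Q$ be fully faithful, and suppose that every colour of $\Q$ is a retract of a colour in the image. Then $\Oo$ is uniform if and only if $\Q$ is.
\end{lem}

\begin{proof}
Uniformity clearly passes from $\Q$ to $\Oo$. Suppose $\Oo$ is uniform. A retract of a singleton is a singleton, so $\Q$ is unital. The transformation $\rho$ is defined on $(\Q_1^\op)^n\times\Q_1$, where $\Q_1$ is the underlying category. Every object of this category is a retract of one coming from $\Oo$. If $b$ and $b'$ are retracts of $c$ and $c'$, then an arrow $b\to b'$ is a retract of the composite $c\to b\to b'\to c'$. So every naturality square for $\Q$ is a retract of one for $\Oo$, and a retract of a pullback square is a pullback.
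\end{proof}

\begin{lem}\label{lem:cocartesian}
If $T_\kappa(\C)$ is uniform, then $\C$ is cocartesian.
\end{lem}

\begin{proof}
Unitality says that $I$ is initial; write $\iota_x\colon I\to x$. The naturality square of $\rho$ for $(\iota_x,\iota_y)$ is a pullback over a singleton, so it gives a bijection
\begin{equation}\label{eq:split}
T_\kappa(\C)(x,y;z)\cong T_\kappa(\C)(I,I;z)\times\C(x,z)\times\C(y,z).
\end{equation}
In the plain case $T(\C)(I,I;z)$ is the set of the two orderings. Taking the fibre over the standard one shows that restriction
\[
\C(x\ot y,z)\to\C(x,z)\times\C(y,z)
\]
is bijective, as required. In the other cases $T_\kappa(\C)(I,I;z)$ is a singleton. By \eqref{eq:binary} and \eqref{eq:split}, the restriction map is then surjective, and its fibres are the orbits of $\gamma_{x,y}$. It remains to prove that $\gamma_{x,y}=1$, which is automatic in the symmetric case.

Recall that $\gamma$ is natural and that $\gamma_{x,I}$ and $\gamma_{I,y}$ are identities. By surjectivity, there is $\nabla\colon y\ot y\to y$ with $\nabla(1\ot\iota_y)=1=\nabla(\iota_y\ot1)$. Consider the two morphisms $x\ot(y\ot y)\to x\ot y$ given by
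\[
h=1_x\ot\nabla,\qquad h'=h\circ(\gamma_{x,y}\ot1_y).
\]
By naturality of $\gamma$, they have the same restriction to $x$ and the same restriction to $y\ot y$. So for some integer $k$ we have
\[
h'=h\circ\gamma_{x,y\ot y}^k=\gamma_{x,y}^k\circ h .
\]
Precomposing with $1_x\ot1_y\ot\iota_y$ gives $\gamma_{x,y}=\gamma_{x,y}^k$. Precomposing with $1_x\ot\iota_y\ot1_y$ gives $1=\gamma_{x,y}^k$. Hence $\gamma_{x,y}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibrewise}]
If $\X$ is cartesian and $\ov\X\simeq\ov\Y$, then Theorem \ref{thm:known}(2) and Lemma \ref{lem:cauchy} give
\[
\MonFib_\kappa(\X)\simeq\Ps(\X^\op,\MonCat_\kappa)\simeq\Ps(\Y^\op,\MonCat_\kappa).
\]
Conversely, suppose $\Lax_\kappa(\C)\simeq\Ps(\D,\MonCat_\lambda)$. By Proposition \ref{prop:discrete} and Theorem \ref{thm:morita},
\[
\ov{T_\kappa(\C)}\simeq\ov{U_\lambda(\D)} .
\]
On underlying categories this gives $\ov\C\simeq\ov\D$. Since $U_\lambda(\D)$ is uniform, two applications of Lemma \ref{lem:uniform} show that $T_\kappa(\C)$ is uniform. By Lemma \ref{lem:cocartesian}, $\C=\X^\op$ is cocartesian.
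\end{proof}

The theorem also tells us which fibrewise theories are global.

\begin{cor}\label{cor:products}
The 2-category $\Ps(\Y^\op,\MonCat_\kappa)$ is biequivalent to $\MonFib_\kappa(\X)$ for some $\kappa$-monoidal $\X$ if and only if $\ov\Y$ has finite products.
\end{cor}

\begin{proof}
If $\X$ is cartesian then so is $\ov\X$. Conversely, take $\X=\ov\Y$ with its cartesian structure.
\end{proof}

\section{The $\infty$-categorical Case}\label{sec:infty}

We use the language of \cite{HTT,HA}. Let $\K$ be either the $\infty$-category $\Spc$ of spaces or $\Cat_\infty$, with the cartesian structure. For an $\infty$-operad $\Q$, we write $\Q(x_1,\dots,x_n;y)$ for its spaces of operations, $h\Q$ for its homotopy operad and $\Alg(\Q,\K)$ for its $\infty$-category of algebras.

If $\C$ is an $\Oo$-monoidal $\infty$-category with total operad $\C^\ot$, then $\Alg(\C^\ot,\K)$ consists of the lax $\Oo$-monoidal functors $\C\to\K$. By \cite[Thm.~2.1]{Ramzi}, $\Alg(\C^\ot,\Cat_\infty)$ is equivalent to the $\infty$-category of $\Oo$-monoidal cocartesian fibrations over $\C$; space-valued algebras correspond to left fibrations. All equivalences in this section are of $(\infty,1)$-categories, so non-invertible 2-cells are not part of the data.

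\subsection{The Morita theorem for $\infty$-operads}

Let $S$ be a coloured set and $\mathcal J\in\K$. Write $F(S,\mathcal J)$ for the free algebra on one copy of $\mathcal J$ in colour $x_s$ for each $s\in S$, and put $FS=F(S,*)$. By \cite[\S3.1.3]{HA},
\begin{equation}\label{eq:freeinfty}
F(S,\mathcal J)(y)\simeq\coprod_{n\ge0}\Bigl(\coprod_{s_1,\dots,s_n\in S}\Q(x_{s_1},\dots,x_{s_n};y)\times\mathcal J^n\Bigr)_{h\Sigma_n}.
\end{equation}
Covers and projectives are defined as before, with lifts taken up to homotopy. Linearity is defined by applying Definition \ref{def:linear} in the homotopy category. An atom is again a projective object whose identity is linear.

\begin{lem}\label{lem:projinfty}
For both choices of $\K$, the projective objects of $\Alg(\Q,\K)$ are the retracts of the algebras $FS$.
\end{lem}

\begin{proof}
Monomorphisms of algebras are detected colourwise, and in $\Cat_\infty$ they are the inclusions of replete subcategories. The full subcategories on the essential image of a morphism form a subalgebra. So covers are essentially surjective in each colour, and retracts of $FS$ are projective. For $\K=\Spc$ every algebra is covered by some $FS$, which gives the converse.

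Now let $\K=\Cat_\infty$ and let $P$ be projective. Choose a coloured set $S$ of arrows of $P$ that represents every equivalence class of arrows. Then $F(S,[1])\to P$ is a cover, so it has a section $m$.

For a poset $\mathcal J$, formula \eqref{eq:freeinfty} shows that an arrow of $F(S,\mathcal J)$ is given, up to equivalence, by an operation and a finite family of arrows of $\mathcal J$. We call these its coordinates. They are well defined up to order, and the arrow is invertible exactly when they are all identities.

The two short edges of $[2]$ induce a morphism $F(S,[1]\sqcup[1])\to F(S,[2])$. This is a cover: a subalgebra containing the short edges contains the generating copies of $[2]$, so its inclusion has a section. Let $\ell\colon F(S,[1])\to F(S,[2])$ be induced by the long edge. Since $\ell m$ lifts along the cover, no arrow in its image has the long edge as a coordinate. Hence $m$ sends every arrow to an invertible one. So $m$ factors through the colourwise maximal subgroupoid of $F(S,[1])$, which is $F(S\sqcup S)$ by \eqref{eq:freeinfty}. Thus $P$ is a retract of $F(S\sqcup S)$.
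\end{proof}

For $\A=\Alg(\Q,\K)$, let $\At(\A)$ be the part of the cartesian $\infty$-operad $(\A^\op)^\times$ spanned by the atoms and the components of linear morphisms. It depends only on the $\infty$-category $\A$.

\begin{thm}\label{thm:moritainfty}
For every $\infty$-operad $\Q$, the collection $\At(\Alg(\Q,\K))$ is an $\infty$-operad. The assignment $x\mapsto Fx$ extends to a fully faithful map
\[
\Q\to\At(\Alg(\Q,\K)),
\]
and every colour of the target is a retract of a colour in the image. If the underlying $\infty$-category of $\Q$ is idempotent complete, this map is an equivalence. Hence two $\infty$-operads with idempotent complete underlying $\infty$-categories are equivalent if and only if their $\infty$-categories of algebras in $\K$ are.
\end{thm}

\begin{proof}
The inclusion $\Alg(\Q,\Spc)\to\Alg(\Q,\Cat_\infty)$ is fully faithful. It has a right adjoint, given by maximal subgroupoids, so it preserves coproducts. By Lemma \ref{lem:projinfty} it identifies the projectives on the two sides. We may therefore take $\K=\Spc$.

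The functor $\pi_0\colon\A\to\Alg(h\Q)$ is left adjoint to the inclusion of the set-valued algebras. So it preserves coproducts and the free algebras $FS$. The map
\[
\pi_0\Map(P,A)\to\Alg(h\Q)(\pi_0P,\pi_0A)
\]
is bijective for $P=FS$, both sides being $\prod_s\pi_0A(x_s)$. It is therefore bijective for all projective $P$. Thus $\pi_0$ embeds the homotopy category of projectives fully faithfully into the projective $h\Q$-algebras, preserving coproducts. In particular it preserves and reflects atoms and linear morphisms among projectives.

Theorem \ref{thm:morita} for $h\Q$ now has two consequences. First, linear morphisms between atoms are closed under substitution, so $\At(\A)$ is a suboperad of $(\A^\op)^\times$. Second, each $Fx$ is an atom, and every atom is a retract of some $Fx$ through linear morphisms.

Regard algebras as $\Q$-monoids $\Q^\ot\to\Spc$ \cite[Prop.~2.4.2.5]{HA}. Evaluation at an object $(x_1,\dots,x_n)$ of $\Q^\ot$ is corepresented by $Fx_1+\dots+Fx_n$. By the Yoneda lemma these corepresenting objects form a $\Q$-monoid in $\A^\op$, that is, a map $\Q\to(\A^\op)^\times$. On operations it is
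\[
\Q(x_1,\dots,x_n;y)\to F\{1,\dots,n\}(y),\qquad\theta\mapsto\theta(1,\dots,n).
\]
By \eqref{eq:freeinfty}, this is the inclusion of the summand of degree one in every generator. By Lemma \ref{lem:linear}(1), that summand consists exactly of the linear morphisms. So $\Q\to\At(\A)$ is fully faithful. Finally, an idempotent complete full subcategory is closed under retracts \cite[\S4.4.5]{HTT}.
\end{proof}

\subsection{Global and fibrewise $\Oo$-monoidal structures}

An $\infty$-operad $\Oo$ is \define{reduced} if its underlying $\infty$-category and its space $\Oo(0)$ are contractible. The little cubes operads $\mathbb E_k$, for $0\le k\le\infty$, are examples. An $\Oo$-monoidal $\infty$-category $\C$ then has a unit $I$ and a tensor product $\ot_o\colon\C^n\to\C$ for each $o\in\Oo(n)$. We call $\C$ \define{cocartesian} if $I$ is initial and the resulting maps $x_i\to\ot_o(x_1,\dots,x_n)$ form a coproduct for every $o$.

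We use two results of Lurie. Let $\D^\sqcup$ be the $\infty$-operad whose colours are the objects of $\D$ and whose spaces of operations are $\prod_i\Map(x_i,y)$.
\begin{itemize}
\item For a unital $\infty$-operad $\Q$, maps $\Q\to\D^\sqcup$ are the same as functors on underlying $\infty$-categories \cite[Prop.~2.4.3.9]{HA}.
\item For the product of $\infty$-operads, $\Alg(\D^\sqcup\times\Oo,\K)\simeq\Fun(\D,\Alg(\Oo,\K))$ \cite[Thm.~2.4.3.18]{HA}.
\end{itemize}
The first provides the transformation $\rho$ for a unital $\infty$-operad, compatibly with full suboperads. So uniformity makes sense for $\infty$-operads. Lemma \ref{lem:uniform} holds with the same proof, reading `contractible space' for `singleton'.

\begin{thm}\label{thm:infty}
Let $\Oo$ be a reduced $\infty$-operad and $\C$ an $\Oo$-monoidal $\infty$-category. For either choice of $\K$, the following are equivalent:
\begin{enumerate}
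\item $\C$ is cocartesian;
\item $\Alg(\C^\ot,\K)\simeq\Fun(\C,\Alg(\Oo,\K))$;
\item $\Alg(\C^\ot,\K)\simeq\Fun(\D,\Alg(\Oo',\K))$ for some small $\infty$-category $\D$ and some reduced $\infty$-operad $\Oo'$.
\end{enumerate}
\end{thm}

\begin{proof}
The fibre of $\C^\ot(x_1,\dots,x_n;y)\to\Oo(n)$ over $o$ is $\Map(\ot_o(x_1,\dots,x_n),y)$. So (1) says precisely that $\C^\ot$ is unital and that the maps
\begin{equation}\label{eq:cocart}
\C^\ot(x_1,\dots,x_n;y)\to\Oo(n)\times\prod_i\Map(x_i,y)
\end{equation}
are equivalences. In that case $\C^\ot\simeq\C^\sqcup\times\Oo$, and (2) is Lurie's theorem. Clearly (2) implies (3).

Assume (3). The $\infty$-operad $\D^\sqcup\times\Oo'$ is uniform, because its map $\rho$ is the projection off the constant factor $\Oo'(n)$. By Theorem \ref{thm:moritainfty}, both $\D^\sqcup\times\Oo'$ and $\C^\ot$ embed fully faithfully in one $\infty$-operad of atoms, and each generates its colours under retracts. By Lemma \ref{lem:uniform}, $\C^\ot$ is uniform. In particular $I$ is initial, and the naturality square of $\rho$ for the maps $I\to x_i$ gives
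\[
\C^\ot(x_1,\dots,x_n;y)\simeq\C^\ot(I,\dots,I;y)\times\prod_i\Map(x_i,y),
\]
compatibly with the projections to $\Oo(n)$. The fibres of $\C^\ot(I,\dots,I;y)\to\Oo(n)$ are the spaces $\Map(\ot_o(I,\dots,I),y)\simeq\Map(I,y)$, which are contractible. So \eqref{eq:cocart} is an equivalence.
\end{proof}

\begin{cor}
Let $\C$ and $\D$ be idempotent complete monoidal $\infty$-categories. Then $\Alg(\C^\ot,\K)\simeq\Alg(\D^\ot,\K)$ if and only if $\C$ is monoidally equivalent to $\D$ or to $\D^\rev$. In the symmetric case, the condition is that $\C$ and $\D$ are equivalent as symmetric monoidal $\infty$-categories.
\end{cor}

\begin{proof}
Sufficiency is clear, since reversal changes only the map $\D^\ot\to\As$. Conversely, Theorem \ref{thm:moritainfty} gives an equivalence of $\infty$-operads $\C^\ot\simeq\D^\ot$. In the monoidal case, maps to the discrete operad $\As$ are determined on the homotopy operad, which is $T(h\C)$. By Lemma \ref{lem:order}, the equivalence lies over $\As$ after possibly reversing $\D$. Finally, an equivalence over $\As$ or over $\Com$ preserves cocartesian morphisms, and so is monoidal or symmetric monoidal.
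\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Modules, network models and systems}

The global category of modules in \cite[\S5.4]{MV} lies over a category of algebras with their tensor product. Take finite-dimensional algebras over a field $k$. The unit $k$ is not terminal, since there is no morphism $M_2(k)\to k$. By Theorem \ref{thm:fibrewise}, the monoidal fibrations over this base are not biequivalent to $\Ps(\Y^\op,\MonCat)$ for any small $\Y$. The dual conclusion holds for monoidal opfibrations over the groupoid of finite sets under disjoint union, which is the base for network models in \cite[\S5.2]{MV}. It also holds over any small non-cocartesian category of wiring diagrams as in \cite[\S5.5]{MV}.

\subsection{Stochastic maps}

In the category of finite sets and stochastic matrices the unit is terminal, and any two maps with a common domain are the marginals of a joint map. The joint map is not unique: on $\{0,1\}^2$, the uniform distribution and the uniform distribution on the diagonal have the same marginals. So this base is not cartesian. Its monoidal fibrations have no fibrewise description, although it has projections and diagonals.

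\subsection{Gradings}

A monoid $G$ is a discrete, and hence Cauchy complete, monoidal category. The objects of $\MonFib(G)$ are the $G$-graded monoidal categories. By Theorem \ref{thm:global}, $\MonFib(G)\simeq\MonFib(H)$ if and only if $G$ is isomorphic to $H$ or to its opposite. The monoid $\{1,a,b\}$ with $xy=x$ for $x,y\in\{a,b\}$ is not isomorphic to its opposite. So the reversal cannot be removed from that theorem.

\subsection{An indexing category without products}

Let $\Y$ be the one-object category of all functions $\mathbb N\to\mathbb N$. It has no terminal object, so Theorem \ref{thm:known}(2) does not apply to it. Its Cauchy completion is equivalent to the category of nonempty countable sets, which has finite products. By Corollary \ref{cor:products} and its proof, monoidal categories with a coherent right action of this monoid are the same as monoidal fibrations over nonempty countable sets.

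\appendix

\section{Invariance under Cauchy completion}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:cauchy}]
Abbreviate $\Ps(\C,\Cat)$ to $\Ps(\C)$, and let $i\colon\C\to\ov\C$ be the inclusion. We first show that $i^*\colon\Ps(\ov\C)\to\Ps(\C)$ is a biequivalence, for every category $\C$. Define
\[
R\colon\Ps(\C)\to\Ps(\ov\C),\qquad (RM)(z)=\Ps(\C)\bigl(\ov\C(z,i-),M\bigr).
\]
The bicategorical Yoneda lemma \cite{Street} gives $i^*RM\simeq M$, pseudonaturally in $M$. It also gives a pseudonatural comparison $N\to Ri^*N$ whose components at objects of $\C$ are equivalences. Every object of $\ov\C$ is a retract of an object of $\C$, and a retract of an equivalence is an equivalence. So all components of the comparison are equivalences, and $R$ is inverse to $i^*$.

Since $\ov{\C^n}=\ov\C{}^n$, all the restrictions $\Ps(\ov\C{}^n)\to\Ps(\C^n)$ are biequivalences. A lax $\kappa$-monoidal structure on $M$ consists of:
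\begin{itemize}
\item a laxator, which is a 1-cell of $\Ps(\C^2)$, and a unit, which is a 1-cell of $\Ps(\C^0)$;
\item invertible 2-cells in $\Ps(\C^n)$, for $n\le3$, between 1-cells built from these.
\end{itemize}
These data are subject to equations between 2-cells in $\Ps(\C^n)$ for $n\le4$. Monoidal transformations and modifications are likewise given by cells and equations in these 2-categories.

Because $i$ is strict $\kappa$-monoidal, restriction commutes with all the constructions involved. Along a biequivalence, objects extend up to equivalence, 1-cells extend up to invertible 2-cells, 2-cells extend uniquely, and equations between 2-cells are reflected. After transporting the structure along the chosen equivalences and invertible 2-cells, we see that $\Lax_\kappa(\ov\C)\to\Lax_\kappa(\C)$ is surjective up to equivalence and an equivalence on hom-categories.

Finally, $\Ps(\D,\MonCat_\kappa)$ is the 2-category of plain, braided or symmetric pseudomonoids in $(\Ps(\D),\times)$. The same argument applies, with all cells lying in $\Ps(\D)$.
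\end{proof}

\end{document}
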